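\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\nul}{null}
\DeclareMathOperator{\tr}{tr}
\newcommand{\cH}{\mathcal H}
\newcommand{\mat}[4]{\begin{bmatrix}#1&#2\\#3&#4\end{bmatrix}}
\newcommand{\sX}{\mathsf X}
\newcommand{\sY}{\mathsf Y}
\newcommand{\sP}{\mathsf P}
\newcommand{\sQ}{\mathsf Q}
\newcommand{\sC}{\mathsf C}
\newcommand{\sZ}{\mathsf Z}

\title{The graphs with all but two eigenvalues equal to $-t$ or $0$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
For every real number $\theta$ we classify the graphs with at most two adjacency eigenvalues, counted with multiplicity, outside $\{\theta,0\}$. For $\theta=-2$ we obtain the list of Cioab\u{a}, Haemers and Vermette, and one graph that is missing from it.
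\end{abstract}

\section{Introduction}

For a positive integer $t$, let $\cH_t$ be the class of graphs with at most two adjacency eigenvalues (counted with multiplicity) other than $-t$ and $0$. Isolated vertices do not affect membership, so we study the class $\cH_t'$ of graphs in $\cH_t$ that have none. Cioab\u{a}, Haemers and Vermette~\cite{chv} classified $\cH_2$, and $\cH_1$ is covered by the work of Haemers~\cite{h}. The regular graphs in $\cH_t$ with four distinct eigenvalues are covered by Huang and Huang~\cite{hh}. For the pairs $\{1,-1\}$ and $\{2,-1\}$ in place of $\{-t,0\}$, see~\cite{chvw} and~\cite{llh}.

Here we determine $\cH_t$ for all $t$. Besides complete multipartite graphs and unions of two of them, $\cH_t'$ consists of fifteen families, each given by explicit equations in the sizes of certain cocliques (Theorems~\ref{main0} and~\ref{main1}). Ten of the families have no member when $t=2$. Values of $\theta$ other than negative integers are easy, and are treated in the last section. There we also show that one graph on twelve vertices has to be added to the list in~\cite{chv}.

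Most of the work concerns graphs with two positive eigenvalues. Duan, Huang, Huang, Stani\'c and Wang~\cite{d} characterized all such graphs by a recursive construction and a computer search, building on Oboudi~\cite{o}. We derive a normal form instead, and use it to compute the multiplicities of $0$ and $-t$ from products of $2\times2$ matrices. No computer is needed. The use of the positive semi-definite matrix $E$ below is taken from~\cite{chv}. For interlacing, equitable partitions and Perron--Frobenius theory we refer to~\cite{bh}.

Let $H$ be a graph with adjacency matrix $A$, in which each vertex $v$ has a \emph{weight} $w_v$ such that $tw_v$ is a positive integer. The \emph{blow-up} of $H$ is obtained by replacing each $v$ by a coclique of size $tw_v$, and each edge by a complete bipartite graph. Two vertices are \emph{twins} if they have the same neighbours. Every graph is the blow-up of a weighted graph without twins. We put
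\[
W=\mathrm{diag}(w_v),\qquad B=A+W^{-1},\qquad E=AWA+A,
\]
and write $\nul$ for the dimension of the kernel.

\begin{lem}\label{red}
The blow-up $G$ of $H$ is in $\cH_t$ if and only if $\rk A-\nul B\le2$. If $G\in\cH_t$ has two positive eigenvalues, then equality holds, $A$ has two positive and $\nul B$ negative eigenvalues, and $B$ and $E$ are positive semi-definite.
\end{lem}
\begin{proof}
The nonzero eigenvalues of $G$ are those of the quotient matrix $tAW$, and hence those of $t\hat A$, where $\hat A=W^{1/2}AW^{1/2}$. The matrices $A$, $B$, $E$ are congruent to $\hat A$, $\hat A+I$, $\hat A^2+\hat A$, respectively.
\end{proof}

\section{Graphs in $\cH_t'$ with just one positive eigenvalue}

By Smith's theorem~\cite{s}, a graph without isolated vertices has exactly one positive eigenvalue if and only if it is complete multipartite.

\begin{thm}\label{onepos}
The graphs in $\cH_t'$ with one positive eigenvalue are $K_{a,b}$, $K_{t,\ldots,t,a}$, and $K_{a,b,c}$ with $t^3-(ab+bc+ca)t+2abc=0$.
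\end{thm}
\begin{proof}
Take $H=K_k$, so that $\rk A=k$ and $B=J+\mathrm{diag}(1/w_v-1)$. We need $\nul B\ge k-2$. This always holds if $k=2$, and for $k=3$ it says $\det B=0$, which is the given equation. A vector $f\in\ker B$ satisfies $(1/w_v-1)f_v=-\sum_uf_u$ for all $v$. So $\nul B\le1$ if no weight equals $1$, and $\nul B=j-1$ if exactly $j\geq1$ weights equal $1$. This settles $k\ge4$.
\end{proof}

\begin{cor}\label{disc}
The disconnected graphs in $\cH_t'$ are the unions of two components, each of which is $K_{t,\ldots,t}$, or $K_{a,b}$ with $ab=t^2$.
\end{cor}
\begin{proof}
Each component has a positive eigenvalue. So there are two components, and each has one positive eigenvalue and no negative eigenvalue other than $-t$. In the proof above this means $\nul B=k-1$.
\end{proof}

\section{Graphs in $\cH_t'$ with two positive eigenvalues}

\subsection{A normal form}

A \emph{word} is a sequence of \emph{items}. An item is a \emph{letter} $x$ or $y$, which is one vertex, or a \emph{block} $P_m$ ($m\ge3$) or $Q_m$ ($m\ge2$), which consists of $m$ \emph{pairs} of vertices $(x_i,y_i)$. A word defines a graph as follows.
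\begin{itemize}
\item The vertices named $x$ form a clique $X$, and those named $y$ form a clique $Y$.
\item In $P_m$ we have $x_i\sim y_j$ if and only if $i=j$. In $Q_m$ we have $x_i\sim y_j$ if and only if $i\ne j$.
\item If $x\in X$ and $y\in Y$ lie in different items, then $x\sim y$ if and only if the item of $x$ is to the left of the item of $y$.
\end{itemize}
A word may be preceded by a \emph{cap} $Z_m$ ($m\ge1$). This adds a vertex $x_0$ and $m$ pairs $(z_i,y_i)$, none of which we count in $X$ or $Y$. The pairs are joined among themselves as in $Q_m$, with $z_i$ in the role of $x_i$. Within $X\cup Y$, the neighbourhood of $y_i$ is $Y$ and that of $z_i$ is $X\cup Y$. The neighbourhood of $x_0$ is $X$. Deleting $x_0$ turns a cap with $m\geq2$ into an initial block $Q_m$.

A word without a cap gives the same graph as its \emph{mirror image}, obtained by reversing it and interchanging $x$ and $y$. Also, in such a word an initial $x$ may be replaced by a final $y$.

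Words with only letters give the graphs used in~\cite{o}. Chains of matchings and their complements are familiar from matrogenic graphs~\cite{fh}. The linear relations in the next proof correspond to the congruent vertices of types II and III in~\cite{d}.

\begin{prp}\label{word}
A connected graph $H$ without twins and with exactly two positive eigenvalues is given by a word, possibly with a cap $Z_m$. If there is a cap, then $X\neq\emptyset$, and if $m=1$ then also $Y\ne\emptyset$.
\end{prp}
\begin{proof}
Identify the vertices with the rows of $A$, which are distinct nonzero $(0,1)$-vectors. On their span, $\langle u,v\rangle=A_{uv}$ defines a nondegenerate form of positive index $2$. We need two facts.

(i) \emph{Of three pairwise nonadjacent vertices, one is the sum of the other two.} They span a totally isotropic subspace, which has dimension at most $2$. So one of them is a positive combination of the other two, and for distinct $(0,1)$-vectors both coefficients must be $1$.

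(ii) \emph{If $u,v,u',v'$ is an induced $4$-cycle, then $u-u'=\pm(v-v')$.} The vectors $u-u'$ and $v-v'$ span a totally isotropic subspace of $\{u,v\}^\perp$, which is nondegenerate of positive index $1$. So they are proportional, and their entries are $0$ or $\pm1$.

If a vertex is the sum of two vertices, then these two are nonadjacent and have disjoint neighbourhoods. Neither is itself a sum, since three pairwise nonadjacent vertices with disjoint neighbourhoods would contradict (i). So the subgraph $H_0$ induced on the vertices that are not sums spans the whole space, and therefore has no twins. By (i) it has no coclique of size $3$. As in~\cite{chv}, we use that the complement of an odd cycle of length at least $5$ has at least three positive eigenvalues. It follows that $H_0$ is the union of two disjoint cliques $X$ and $Y$.

Suppose $x,x'\in X$ have incomparable neighbourhoods in $Y$, say $x\sim y\not\sim x'$ and $x'\sim y'\not\sim x$. By (ii), $x+x'=y+y'$ or $x+y=x'+y'$. In the first case all other vertices of $H_0$ are adjacent to these four, and $x,y'$ are twins in $H_0$. So $x+y=x'+y'$. Hence the neighbourhoods of $x$ and $x'$ in $Y$ differ only in $y$ and $y'$, and no other vertex of $X$ is adjacent to just one of $y,y'$.

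Now group the vertices of $X$ by their number of neighbours in $Y$. Neighbourhoods from different groups are nested. Within a group the neighbourhoods are all equal, or any two differ in exactly two elements. In the second case they have the form $L\cup\{y_i\}$ or $L\setminus\{y_i\}$ for a fixed set $L$, so the group and the $y_i$ form a block. Order the groups by decreasing degree, and insert each remaining vertex of $Y$ after the last group adjacent to it (at the start if there is none). This gives a word for $H_0$.

Every other vertex of $H$ is a sum $x+y$, where $x\in X$ has no neighbour in $Y$, and $y\in Y$ has none in $X$. Such $x$ and $y$ lie in no block. Two sums have a common summand, since otherwise their inner product is $2$. So, after interchanging $X$ and $Y$ if necessary, the sums are $z_i=x_0+y_i$ ($1\le i\le m$). We remove $x_0$ and the $y_i$ from the word, and with the $z_i$ they form a cap. The last statement holds because $x_0$ and $y_1$ are not isolated.
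\end{proof}

\subsection{Transfer matrices}

From now on $G\in\cH_t'$ is connected with two positive eigenvalues, and $G$ is the blow-up of a graph $H$ without twins, given as in Proposition~\ref{word}.

Since $B$ is positive semi-definite, adjacent vertices of weight $1$ have equal rows in $B$, and hence equal closed neighbourhoods. So we can collect the letters of weight $1$ into at most two items $y^k$ and $x^\ell$ ($k,\ell\ge1$), called \emph{full letters}. If both occur, then $y^k$ is to the left of $x^\ell$. From now on a letter is either a full letter or one vertex of weight different from $1$.

Let $(a_i,b_i)$ be the weights of the $i$th pair in a block or cap, and put $\sigma_i=a_i+b_i$. The pair is \emph{tight} if $\sigma_i=1$. A block or cap is \emph{regular} if $m\ge2$ and all its pairs are tight. It is \emph{loose} if $m=1$ or no pair is tight.

\begin{lem}\label{pairs}
The tight pairs of a block or cap all have the same weights $(a,b)$. A block $Q_m$ or cap $Z_m$ is regular, or it is loose with $m\le2$.
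\end{lem}
\begin{proof}
Let $f$ be $1$ at $x_i$, $-1$ at $x_j$, and $0$ elsewhere (use $z_i,z_j$ in a cap). Then $0\le f^\top Ef=\sigma_i+\sigma_j-2$. If both pairs are tight, then $Ef=0$. In $P_m$, the entry of $Ef$ at $x_i$ is $a_j+b_i-1$. In $Q_m$ or $Z_m$, some outside vertex is adjacent to just one vertex of each pair, as $H$ has no twins, and there the entry is $a_j-a_i$ or $b_j-b_i$. This proves the first claim.

Two pairs of $Q_m$ or $Z_m$ induce $K_{t\sigma_i,t\sigma_j}$ in $G$, so $\sigma_i\sigma_j\le1$ by interlacing. As $\sigma_i+\sigma_j\ge2$, either both pairs are tight, or one of $\sigma_i,\sigma_j$ is greater than $1$ and the other is less than $1$.
\end{proof}

For an item with tight pairs we put $\alpha=b/a$. Note that $\alpha+1/\alpha+2=1/(ab)$.

We solve $(A+\varepsilon W^{-1})f=0$ for $\varepsilon=0$ and $\varepsilon=1$. A \emph{gap} is a position between two items or at an end of the word (the cap lies outside the word). At a gap, let $\phi$ and $\psi$ be the sums of $f$ over the vertices that would be adjacent to a new letter $x$, respectively $y$, inserted there. If $f$ has sums $\xi$ and $\eta$ on the parts of an item in $X$ and $Y$, then the values on its left and right are related by
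\[
\phi'=\phi-\eta,\qquad \psi'=\psi+\xi .
\]
Without a cap, the values at the left and right ends satisfy $(\phi_L,\psi_L)=(\psi_R,\psi_R-\phi_R)$. Conversely, these relations determine all values from the sums $\xi,\eta$.

Put $\gamma_v=\varepsilon/w_v-1$. The equation at a vertex $v$ of a letter is $\gamma_vf_v+\phi=0$ for $x$, and $\gamma_vf_v+\psi=0$ for $y$. The equations at a pair are
\begin{equation}\label{paireq}
\mat{\gamma_{x_i}}{1}{1}{\gamma_{y_i}}\binom{f_{x_i}}{f_{y_i}}=-\binom{\phi'}{\psi}\ \text{ in }P_m,\qquad
\mat{\gamma_{x_i}}{-1}{-1}{\gamma_{y_i}}\binom{f_{x_i}}{f_{y_i}}=-\binom{\phi}{\psi'}\ \text{ in }Q_m.
\end{equation}
Call the matrix on the left $K_i$. It is singular precisely when $\varepsilon=0$ or the pair is tight, and then $\gamma_{x_i}=1/\gamma_{y_i}=\gamma$, where $\gamma=-1$ or $\gamma=\alpha$, respectively. If all $K_i$ are singular, then \eqref{paireq} has a solution with sums $\xi,\eta$ if and only if
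\[
\phi'=\gamma\psi,\ \ \gamma\xi+\eta+m\phi'=0\ \text{ in }P_m,\qquad
\phi=-\gamma\psi',\ \ \gamma\xi-\eta+m\phi=0\ \text{ in }Q_m .
\]

The \emph{state} at a gap is $(\phi,\psi)^\top$ if $\varepsilon=0$, and $(\phi,-\psi)^\top$ if $\varepsilon=1$. Define
\begin{gather*}
\sX(u)=\mat10u1,\qquad \sY(u)=\mat1{-u}01,\qquad \sC_0=\mat01{-1}1,\qquad \sC_1=\mat0{-1}11,\\
\sP(p,\alpha)=\mat0{-\alpha}{1/\alpha}{-p},\qquad \sQ(p,\alpha)=\mat{-p}{-\alpha}{1/\alpha}0,\qquad \sZ=\mat{-\alpha}{\kappa}0{-1/\alpha}.
\end{gather*}
The equations above say that the state on the right of an item is obtained from the state on its left by the matrix in the following table. The last two rows lead from the right end of the word back to the left end.
\[
\begin{array}{l|l|l}
&\varepsilon=0&\varepsilon=1\\\hline
x^k,\ y^k&\sX(k),\ \sY(k)&\sX(u),\ \sY(u)\text{ with }u=c/(1-c),\text{ for weight }c\ne1\\
P_m,\ Q_m&\sP(m-2,1),\ \sQ(m-2,1)&\sP(m-2,\alpha),\ \sQ(m-2,\alpha),\text{ if regular}\\
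\text{no cap}&\sC_0&\sC_1\\
Z_m&\sY(m-1)&\sZ\text{ with }\kappa=m-2-\alpha+w/(ab),\text{ if regular}
\end{array}
\]
Here $w$ is the weight of $x_0$. We still have to derive the last row. For $\varepsilon=0$ we delete the $z_i$, which does not change $\rk A$. The cap then becomes an initial $y^m$ and a final $x$, and $\sY(m)\sC_0\sX(1)=\sY(m-1)$. For $\varepsilon=1$, the pairs of the cap satisfy the equations for $Q_m$ with $(\psi_R,\psi_L)$ in place of $(\phi,\psi')$. With $\xi,\eta$ the sums over the $z_i$ and the $y_i$, this gives $\psi_R=-\alpha\psi_L$ and $\alpha\xi-\eta+m\psi_R=0$. Moreover
\[
f_{x_0}=-w(\psi_R-\psi_L),\qquad \phi_R=\psi_R-\psi_L+f_{x_0}+\xi,\qquad \psi_L=\phi_L-\phi_R+\xi+\eta .
\]
Eliminating $f_{x_0},\xi,\eta$ gives $\sZ$. For $w=0$ we have $\sZ=\sQ(m-2,\alpha)\sC_1$, so a regular initial $Q_m$ can be treated as a cap with $w=0$.

For $\varepsilon=1$, a block $P_m$ that is neither regular nor loose also has a matrix. We still have $\phi'=\alpha\psi$, and a non-tight pair with weights $(c,d)$ satisfies $\alpha f_{x_i}+f_{y_i}=-\mu_i\phi'$, where
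\begin{equation}\label{mu}
\mu_i=\frac1\alpha\,(\alpha,1)K_i^{-1}(\alpha,1)^\top=\frac{b^2c+a^2d-cd}{ab(1-c-d)} .
\end{equation}
So the matrix is $\sP(\sum\mu_i-2,\alpha)$, with $\mu_i=1$ for tight pairs. Thus only full letters and loose items are left without a matrix. A full letter $x^k$ forces $\phi=0$ and lets $\psi$ jump freely, and $y^k$ does the opposite.

Let $\nu_\varepsilon$ be the dimension of the space of state sequences of solutions. Let $M_\varepsilon$ be the product of the matrices once round the word, if they are all defined. Then $\det M_\varepsilon=1$ and $\nu_\varepsilon=\nul(M_\varepsilon-I)$. So $\nu_\varepsilon\ge1$ if and only if $\tr M_\varepsilon=2$, and $\nu_\varepsilon=2$ if and only if $M_\varepsilon=I$.

Next consider the solutions whose states all vanish. For $\varepsilon=0$ each block contributes $m-1$ dimensions. So $\rk A+\nu_0$ is the sum of $k$ for each letter $x^k$ or $y^k$, and $m+1$ for each block or cap. For $\varepsilon=1$ a full letter contributes $k-1$ dimensions, and a block or cap with $j\geq1$ tight pairs contributes $j-1$. Give each letter \emph{cost} $1$, and each block or cap cost $m+1-\max(j-1,0)$. If $e$ is the total cost, then
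\begin{equation}\label{cost}
\rk A-\nul B=e-\nu_0-\nu_1 .
\end{equation}
This identity holds for every weighted word in which the tight pairs of each block or cap have equal weights. By Lemma~\ref{red}, our graph $G$ has $e=2+\nu_0+\nu_1$. Conversely, any such word with $e\le 2+\nu_0+\nu_1$ gives a graph in $\cH_t$.

\subsection{Runs and exponents}

Let $\beta$ be the number of blocks, counting a cap as a block, and let $e_0$ be $2\beta$ plus the number of letters. A block or cap has cost at least $2$, with equality only if it is regular or equal to $Z_1$. So $e\ge e_0$.

Close the word into a cycle by means of its cap, or by an extra item $C$ if it has none. Give the items a type and an \emph{exponent}:
\[
\begin{array}{l|cccccc}
\text{item}&x^k&y^k&P_m&Q_m&C&Z_m\\\hline
\text{type}&xx&yy&yx&xy&yx&yy\\
\text{exponent}&k&k&m-2&m-2&1&m-1
\end{array}
\]
The junction of two consecutive items is a \emph{break} if the type of the first ends in a different symbol from the one with which the type of the second begins. Let $n$ be the number of breaks. They cut the cycle into \emph{runs}, and we let $q_1,\ldots,q_n$ be the sums of the exponents in the runs. The number $N=n+\beta-1$ is even. We have $N\le e_0$ without a cap and $N\le e_0-1$ with a cap, with equality if and only if every junction is a break.

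Put $R=\sP(0,1)$, so that $R^2=-I$. For $\varepsilon=0$ the matrices of the six items, with exponent $q$, are
\[
R\sY(q)R^{-1},\quad \sY(q),\quad R\sY(q),\quad \sY(q)R,\quad R^{-1}\sY(q),\quad \sY(q).
\]
In their product an odd power of $R$ occurs exactly at the breaks, and the powers of $R$ add up to $\beta-1$. Hence, for $n\geq1$,
\begin{equation}\label{M0}
M_0\text{ is conjugate to }(-1)^{N/2}\,U(q_n)\cdots U(q_1),\qquad U(q)=R^{-1}\sY(q)=\mat01{-1}q .
\end{equation}
For $n=0$ it is conjugate to $(-1)^{N/2}\sY(q)$ for some $q$. Products of this kind are well known from frieze patterns~\cite{cc}. Let $\Delta(q_1,\ldots,q_n)$ be the tridiagonal determinant with diagonal $q_1,\ldots,q_n$ and ones beside it. For $n\ge2$ the diagonal entries of $U(q_n)\cdots U(q_1)$ are $-\Delta(q_2,\ldots,q_{n-1})$ and $\Delta(q_1,\ldots,q_n)$. For $n=1,2,3,4$ its trace is
\begin{equation}\label{traces}
q_1,\quad q_1q_2-2,\quad q_1q_2q_3-q_1-q_2-q_3,\quad q_1q_2q_3q_4-(q_1+q_3)(q_2+q_4)+2 .
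\end{equation}

\begin{lem}\label{two}
If there are two full letters, then $H$ is given by $x\,y^kx^\ell$, where the first letter has weight $1/2$.
\end{lem}
\begin{proof}
Let $S$ be the set of vertices outside the full letters $y^k$ and $x^\ell$. For $u,v\in S$, let $n_{uv}$ be the number of full letters adjacent to both $u$ and $v$. Note that $n_{uu}\ge1$. Let $g$ and $g'$ be the characteristic vectors of the closed neighbourhoods of the two letters. Then
\[
B=gg^\top+g'g'^\top+(\Sigma\oplus O),\qquad \Sigma_{uv}=B_{uv}-n_{uv}.
\]
Here $\Sigma$ is a Schur complement, so it is positive semi-definite, and $\nul B=k+\ell-2+\nul\Sigma$.

Call a vertex \emph{inner} if its item lies between the full letters. From the definition of a word, $\Sigma_{uv}=0$ if just one of $u,v$ is inner. Also, an off-diagonal entry is positive only for adjacent inner vertices $u\in X$, $v\in Y$, and is never negative for two inner vertices. After changing the signs of the inner vertices of $Y$, all off-diagonal entries are therefore nonpositive. By Perron--Frobenius, each indecomposable component of $\Sigma$ has nullity at most $1$.

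Put $\Sigma'=\Sigma-\mathrm{diag}(1/w_v)$, which has diagonal entries $-n_{uu}<0$. Since $A=gg^\top+g'g'^\top+(\Sigma'\oplus-I_{k+\ell})$ has $\nul B$ negative eigenvalues, $\Sigma'$ has at most $\nul\Sigma$ negative eigenvalues. Each component contributes at least one. So each component of $\Sigma$ is singular, and the corresponding part of $\Sigma'$ has exactly one negative eigenvalue. In particular $\Sigma_{uv}^2\ge n_{uu}n_{vv}$ for distinct $u,v$ in one component.

The vertices of $S$ adjacent to $x^\ell$ only, to $y^k$ only, and to both, form three cliques. So the inequality forces $u$ and $v$ to be adjacent, with one in each of the first two cliques. A component $\{u\}$ with $n_{uu}=1$ has weight $1$, and can be included in a full letter. A component $\{u\}$ with $n_{uu}=2$ has weight $1/2$ and is adjacent to all other vertices, and there is at most one such component. Let there be $m$ components of size $2$. Then $\nul A=\rk B-2=\rk\Sigma=m$.

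If $m\ge1$, then $H$ is given by $y^kP_mx^\ell y^i$ with $i\in\{0,1\}$. Here we allow $P_1$ and $P_2$, for which our formulas remain valid. By \eqref{M0}, $\tr M_0=2-(k+\ell+m-2)(1+i)<2$. So $\nul A=m-1$, a contradiction. Hence $m=0$, and the vertex of weight $1/2$ exists because $H$ is connected.
\end{proof}

The graphs of Lemma~\ref{two} have $e=3$ and $\nu_1=1$, so $\nu_0=0$, and they belong to family (1) below. In the remaining proofs we assume that there is at most one full letter. Put $\delta=1$ if there is a cap $Z_1$, and $\delta=0$ otherwise.

\begin{lem}\label{dich}
Let $r$ be the number of loose items, including a loose cap. Then $M_1$ is defined and equals $I$, or $\nu_1\le r+1$. Moreover, one of the following holds.
\begin{itemize}
\item[(I)] $M_1=I$ and $e_0=4+\nu_0$. There is no full letter, and all blocks and the cap (if any) are regular.
\item[(II)] $e_0\le3+\nu_0+\delta$.
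\end{itemize}
\end{lem}
\begin{proof}
The first claim is clear if $M_1$ is defined, so assume it is not. For $f,\tilde f\in\ker B$ put $\omega=\phi\tilde\psi-\psi\tilde\phi$. The vertices outside an item contribute $\phi-\xi-\eta$ to the equations at its part in $X$, and $\psi-\eta$ to those at its part in $Y$. As $B$ is symmetric, $\tilde\xi(\phi-\xi-\eta)+\tilde\eta(\psi-\eta)$ is symmetric in $f$ and $\tilde f$. This says that $\omega$ is the same on both sides of the item, and hence at all gaps.

Suppose $\omega\ne0$ for some $f,\tilde f$. Then all states of a solution are determined by its values of $\omega$ with $f$ and $\tilde f$, so $\nu_1=2$. Also every state occurs at every gap, so there is no full letter and $r\ge1$. If $\omega$ is always $0$, then the states at any gap lie on a line. A state sequence is determined by the states directly after the items without a matrix, of which there are at most $r+1$. In both cases $\nu_1\le r+1$.

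We have $e_0+r-\delta\le e=2+\nu_0+\nu_1$. So $\nu_1\le r+1$ gives (II). If $M_1=I$, then $e=4+\nu_0$, and we have (I) or (II) according as $e_0=e$ or $e_0<e$.
\end{proof}

Let $T$ be the product of the matrices of the word for $\varepsilon=1$, without $\sC_1$ or $\sZ$. The condition $M_1=I$ reads
\begin{equation}\label{T}
T=\mat11{-1}0\ \text{ without a cap},\qquad T=\mat{-1/\alpha}{-\kappa}0{-\alpha}\ \text{ with a cap}.
\end{equation}
For later use we note that
\begin{equation}\label{prod}
\sC_1^{-1}\sP(p,\alpha)^{-1}=\mat{-p-1/\alpha}{\alpha}{p}{-\alpha},\qquad
\sP(p',\alpha')\sP(p,\alpha)=\mat{-\alpha'/\alpha}{p\alpha'}{-p'/\alpha}{pp'-\alpha/\alpha'} .
\end{equation}

\subsection{Graphs with $\nu_0=0$}

In the two theorems below we use the following notation.
\begin{itemize}
\item $x^k(c)$ stands for $k\geq1$ letters $x$ of weight $c$, where $k\ge2$ is allowed only if $c=1$. Similarly for $y$.
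\item In $P_m(a,b)$, $Q_m(a,b)$ and $Z_m(a,b;w)$ all pairs have weights $(a,b)$, and $x_0$ has weight $w$.
\item Always $a+b=a'+b'=1$, $\alpha=b/a$ and $\alpha'=b'/a'$.
\end{itemize}
The parameters take all values for which the weights are positive multiples of $1/t$. In (6), (7), (14) and (15) we also allow $w=0$, which means that $x_0$ is deleted.

\begin{thm}\label{main0}
If $\nu_0=0$, then $G$ is the blow-up of one of the following weighted words. Conversely, all these blow-ups are in $\cH_t'$.
\begin{itemize}
\item[(1)] $x(c)\,y^k(1)\,x^\ell(d)$, where $k\ge2$ and $c(1+d)=1$.
\item[(2)] $P_m$ $(m\ge3)$ with $m-1$ pairs of weights $(a,b)$ and one pair of weights $(c,d)$, where
\[(c+d-1)\big(1+(m-3)ab\big)=b^2c+a^2d-cd.\]
\item[(3)] $P_3$ with pairs of weights $(c_i,d_i)$, where $\tau_i=c_i+d_i-1\ne0$ and
\[\textstyle\sum c_i/\tau_i=\sum d_i/\tau_i=1,\qquad\sum c_id_i/\tau_i=0.\]
\item[(4)] $P_m(a,b)\,y(c)$ $(m\ge3)$, where $c\big(1+2(m-2)ab\big)=1+(m-2)ab$.
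\item[(5)] $P_m(a,b)\,x(c)$ $(m\ge3)$, where $c(a^2+mab)=1+(m-2)ab$.
\item[(6)] $Z_m(a,b;w)\,x^k(c)$ $(m\ge2)$, where $c(a^2+mab+w)=1$.
\item[(7)] $Z_2\,x^k(c)$ with pairs of weights $(a_i,b_i)$ and $x_0$ of weight $w$, where $a_1\ne a_2$ and
\[a_1+b_1=a_1/a_2,\qquad a_2+b_2=a_2/a_1,\qquad c(a_1+a_2-a_1a_2+w)=1.\]
\item[(8)] $Z_1(1,v;w)\,x(c)\,y(d)$, where $c(1+w)=d(1+v)=1$.
\item[(9)] $Z_1\big(\frac1m,\frac{m-2+1/b}m;\frac{m-2+1/a}m\big)\,P_m(a,b)$ $(m\ge3)$.
\item[(10)] $Z_1\big(1-\frac1m,\frac1{mb};\frac1{ma}\big)\,Q_m(a,b)$ $(m\ge2)$.
\end{itemize}
\end{thm}

\noindent\textbf{Proof.}
We have $e=2+\nu_1$. In each case that survives, we derive equations equivalent to $\nu_1=e-2$. By \eqref{cost} this also proves the converse.

\subsubsection{Case (I)}
Here $e_0=4$, and we show that this does not occur. Note that a product of two letter matrices has a diagonal entry $1$.

With a cap, the word consists of two letters or one block. The first is impossible by the diagonal in \eqref{T}, and the second because $T_{21}=0$. So there is no cap. For two blocks, $T_{11}<0$ if the first is a $P$, and $T_{22}<0$ if it is a $Q$. Both contradict \eqref{T}.

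For one block and two letters, we may assume that the block comes first, or that it stands between $y$ on the left and $x$ on the right. In the second case $T_{11}\le0$. In the first case the product of the letter matrices is $\sC_1^{-1}\sP^{-1}$ or $\sC_1^{-1}\sQ^{-1}$, and both have a negative diagonal.

For four letters, $B$ has order $4$ and rank $2$. As $H$ is connected, not complete and without twins, it is a path or a triangle with a pendant vertex. For the path, $\rk B\ge3$. Otherwise, write $B$ as a Gram matrix of vectors in the plane. The two vertices of degree $2$ have the same inner products with the other two vertices, whose vectors span the plane (if they were parallel, the pendant vertex would be adjacent to all others). So their vectors are equal and they have weight $1$, which (I) excludes.

\subsubsection{Case (II) with $\delta=0$}
Now $e_0\le3$.

\emph{Only letters.} As $H$ is connected and not complete, we may take the word to be $x\,y^kx^\ell$. Since there are no twins, we may assume $k\ge2$. With weights $c,1,d$, the condition $\nu_1=1$ says that the submatrix of $B$ on one vertex from each letter is singular. This gives (1).

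\emph{One block.} It is $P_m$, because $Q_m$ has twins. Suppose it has a tight pair. Then $T=\sP(p,\alpha)$ violates \eqref{T}, so $\nu_1\le1$, $e\leq3$, and at most one pair is not tight. If one pair is not tight, we need $\tr M_1=2$, that is, $p+1/(ab)=0$. By \eqref{mu} this is (2). If all pairs are tight, then $e=2$. This is (2) with $c+d=1$, for which the equation reduces to $(c-a)^2=0$.

Suppose no pair is tight. Then \eqref{paireq} determines $f$ from $(\phi',\psi)=(\xi,\eta)$. So $m+1=e\le4$, and we need $m=3$ and $\sum K_i^{-1}=-I$. This is (3).

\emph{A block or cap, and one letter.} We may assume that the letter comes last. The word $Q_my$ has twins, and we regard $Q_mx$ as having a cap with $w=0$. So the word is $P_my$, $P_mx$, or $Z_mx$ with $m\geq2$.

A loose $P_m$ would give $e\ge5$ and $\nu_1\le2$. For any other $P_m$ we have $M_1\ne I$, since the $(2,2)$ entry of the first matrix in \eqref{prod} is not $1$. So $\nu_1\le1$, and $P_m$ is regular.

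Let the block or cap be regular, so that $e=3$. Let $V$ be the product of the matrices from the right of the letter round to its left, and let $c$ be the weight of the letter. Then $\nu_1\ge1$ if and only if
\begin{equation}\label{one}
(1-c)(\tr V-2)+cV_{12}=0\ \text{ for }x,\qquad (1-c)(\tr V-2)-cV_{21}=0\ \text{ for }y.
\end{equation}
For $c\neq1$ this is $\tr M_1=2$, and for a full letter it is immediate. For $V=\sP(m-2,\alpha)\sC_1$ we have $\tr V-2=-(m-2)-1/(ab)$, $V_{12}=-\alpha$ and $V_{21}=-(m-2)$. This gives (4) and (5). Taking $V=\sZ$ gives (6).

By Lemma~\ref{pairs}, only a loose $Z_2$ remains, for which $e=4$. Let $s_1,s_2,s$ be the sums of $f$ on the two pairs and on the letter. Then $f_{z_1}=-a_1(s_2+s)$ and $f_{y_1}=-b_1s_2$, similarly for the second pair, and $f_{x_0}=-ws$. The remaining equations are
\begin{gather*}
s_1+\sigma_1s_2+a_1s=0,\qquad \sigma_2s_1+s_2+a_2s=0,\\
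a_2s_1+a_1s_2+(a_1+a_2+w-1/c)s=0 .
\end{gather*}
We need this system to have rank $1$, which gives (7).

\subsubsection{Case (II) with $\delta=1$}
The word after the cap meets both $X$ and $Y$, so it consists of letters $x$ and $y$, or of one block. Let $h,v,w$ be the weights of the cap vertices $z_1,y_1,x_0$, and let $\xi,\eta$ be the sums of $f$ on $X$ and $Y$. The values of $f$ on the cap are $-h(\xi+\eta)$, $-v\eta$ and $-w\xi$, so $\xi$ and $\eta$ determine all states. Hence $\nu_1\le2$. Since $e\geq4$, we get $\nu_1=2$ and $e=4$, and the block (if any) is regular.

Let $\lambda,\lambda',\rho$ be the average entries of $B$ on $X\times X$, $Y\times Y$ and $X\times Y$. These submatrices have constant row and column sums. So $(\xi,\eta)$ comes from a solution if and only if
\[
(\lambda-w-h)\xi+(\rho-h)\eta=0,\qquad(\rho-h)\xi+(\lambda'-v-h)\eta=0 .
\]
Thus $\nu_1=2$ means $h=\rho$, $w=\lambda-\rho$ and $v=\lambda'-\rho$. For letters of weights $c$ and $d$ we have $\lambda=1/c$, $\lambda'=1/d$ and $\rho\in\{0,1\}$, which gives (8). For a block we have $\lambda=(m-1+1/a)/m$ and $\lambda'=(m-1+1/b)/m$, with $\rho=1/m$ for $P_m$ and $\rho=1-1/m$ for $Q_m$. This gives (9) and (10).\hfill$\Box$

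\subsection{Graphs with $\nu_0\ge1$}

\begin{thm}\label{main1}
If $\nu_0\ge1$, then $G$ is the blow-up of one of the following weighted words. Conversely, all these blow-ups are in $\cH_t'$.
\begin{itemize}
\item[(11)] $P_m(a,b)\,y(c)\,x^\ell(1)$, where $(m,\ell)\in\{(5,6),(6,4),(8,3)\}$ and $c\big(1+(m-4)ab\big)=b^2$.
\item[(12)] $P_m(a,b)\,P_{m'}(a',b')$, where $(m,m')\in\{(5,5),(4,7)\}$ and
\[(m'-2)/\alpha+(m-2)\alpha'+(m-2)(m'-2)=2+\alpha/\alpha'.\]
\item[(13)] $x(\frac59)\,P_4(\frac13,\frac23)\,P_4(\frac23,\frac13)$ and $x(\frac6{11})\,P_3(\frac16,\frac56)\,P_7(\frac12,\frac12)$.
\item[(14)] $Z_m(a,b;w)\,x(c)\,P_{m'}(a',b')$, where $\alpha=m'-2$.
\item[(15)] $Z_m(a,b;w)\,Q_{m'}(a',b')\,x(c)$, where $1/\alpha=m'-2$.
\end{itemize}
In (14) and (15) we require $(m,m')\in\{(3,7),(4,5),(6,4)\}$, $1/c=1+(m'-2)\alpha'$ and $w=ab(\alpha+\alpha'-m+2)$.
\end{thm}

\noindent\textbf{Proof.}
We have $\tr M_0=2$. First we show that $N\ge4$. Suppose $N\le2$. If $\beta\geq2$, then $(\beta,n)=(2,1)$ or $(3,0)$, and the trace is at most $0$.

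Let $\beta=0$. If $n=1$, then $H$ is complete. If $n=3$, then the word consists of $i$ vertices $x$, $k$ vertices $y$, $\ell$ vertices $x$ and $i'$ vertices $y$, in this order, and the runs have exponents $k$, $\ell$ and $1+i+i'$. The equation $q_1+q_2+q_3-q_1q_2q_3=2$ in positive integers forces two of them to be $1$. So $H$ has twins or is disconnected.

Let $\beta=1$. Then $n=0$, or $n=2$ and $q_1q_2=0$, in which case one run is $Q_2$ or $Z_1$ alone. With a cap this gives $X=\emptyset$, or $m=1$ and $Y=\emptyset$. Without a cap, the block is a $Q$ with only letters $x$ before it and only letters $y$ after it, so its pairs are twins. Hence $N\ge4$.

\subsubsection{The case $\nu_0=2$}
We show that this does not occur. By Lemma~\ref{dich}, $e_0\le6$, so $\beta\le3$ and $N\in\{4,6\}$. Since $M_0=I$, any $n-2$ cyclically consecutive $q_i$ have $\Delta=-(-1)^{N/2}$.

Let $N=4$, so that $n=5-\beta$ and $\Delta=-1$. This is impossible for $n=2$ and $n=3$. For $n=4$ it gives $q_iq_{i+1}=0$ for all $i$, but as $\beta=1$, at most one $q_i$ is $0$. For $n=5$ all $q_i$ are positive, and $q_{i-1}q_iq_{i+1}=q_{i-1}+q_{i+1}-1$ forces $q_i=1$ for all $i$. But $U(1)$ has order $6$.

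Let $N=6$, so that $n=7-\beta$ and $\Delta=1$. Then (I) holds, there is no cap, and every junction is a break. So at most $\beta$ of the $q_i$ differ from $1$. The values $\Delta(1,1,1,1,1)=0$, $\Delta(1,1,1,1)=-1$ and $\Delta(1,1,q)=-1$ exclude $\beta=0,1,2$. For $\beta=3$ the word consists of three blocks $P$, with matrices $\sP_i=\sP(p_i,\alpha_i)$ and $p_i\ge1$. Now $M_1=I$ gives $\sP_2\sP_1=\sP_3^{-1}\sC_1^{-1}$. The $(1,2)$ entries are $p_1\alpha_2>0$ and $-p_3<0$, a contradiction.

\subsubsection{The case $\nu_0=1$ with $\beta\le1$}
For $\nu_0=1$ we have $e=3+\nu_1$ and $e_0\le5$, so $N=4$ and $\beta\le2$. By \eqref{traces}, $\tr M_0=2$ reads
\begin{equation}\label{dio}
q_1q_2q_3q_4=(q_1+q_3)(q_2+q_4)\ \text{ if }\beta=1,\qquad q_1q_2q_3=q_1+q_2+q_3+2\ \text{ if }\beta=2 .
\end{equation}
All $q_i$ are positive (for $\beta=1$, use that at most one can be $0$). In case (II) every junction is a break. So there is no cap $Z_1$, which would be a run with exponent $0$. Hence in case (II) we have $e_0=4$, and there is no cap at all.

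If $\beta=0$, then $n=5$, and in both (I) and (II) four of the $q_i$ are $1$. If $q$ is the fifth, then $\tr M_0=\tr U(q)U(1)^4=2-q\ne2$.

Let $\beta=1$, so that $(1/q_1+1/q_3)(1/q_2+1/q_4)=1$. If two of the $q_i$ are $1$, then they are opposite. The reciprocals of the other two then add up to $1/2$, so both are at least $3$. In case (I) the three runs without the block or cap have exponents $1,1,1$ or $1,1,2$, which is therefore impossible.

In case (II), the item $C$ and a letter that is not full have exponent $1$, so they are opposite. Up to mirror image the word is $P_m\,y\,x^\ell$ with $1/(m-2)+1/\ell=1/2$. A loose block would give $e\ge8$ and $\nu_1\le2$. So $r=0$ and $\nu_1\le1$, the block is regular, and we need $\nu_1=1$. By \eqref{one}, applied to $x^\ell$ with $V=\sY(u)\sP(m-2,\alpha)\sC_1$, this means $u(m-2+1/\alpha)=\alpha$. With $u=c/(1-c)$ we obtain (11).

\subsubsection{The case $\nu_0=1$ with $\beta=2$}
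In case (II) the word is $P_mP_{m'}$. Put $p=m-2$ and $p'=m'-2$. Then \eqref{dio} gives $(p-1)(p'-1)=4$, so $(m,m')=(5,5)$ or $(4,7)$ up to mirror image. A loose block has cost at least $5$, so $4+3r\le e=3+\nu_1$, and Lemma~\ref{dich} gives $r=0$. By \eqref{prod}, $T_{11}<0$, so $M_1\ne I$. Hence $\nu_1=1$, both blocks are regular, and $\tr M_1=T_{12}-T_{21}+T_{22}=2$. This is (12).

In case (I) there is one letter. With a cap all three junctions are breaks, so the word is $ZxP$ or $ZQx$. Without a cap we may assume that the letter is $x$. Exactly one junction is not a break, which leaves
\[
xPP,\quad PxP,\quad PPx,\quad PQx,\quad QxP,\quad QQx .
\]
The second, third and fourth have $T_{11}<0$, contradicting \eqref{T}. The last two are $ZxP$ and $ZQx$ with $w=0$.

For $xP_mP_{m'}$ the runs have exponents $2,p,p'$, and \eqref{dio} gives $(2p-1)(2p'-1)=9$. So $(p,p')=(2,2)$ or $(1,5)$ up to mirror image. By \eqref{prod}, condition \eqref{T} holds if and only if $\alpha=p'$, $\alpha'=1/p$ and $u=1+1/(pp')$. This is (13).

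For $Z_mxP_{m'}$ and $Z_mQ_{m'}x$ the runs have exponents $m-1,1,p'$, and \eqref{dio} gives $(m-2)(m'-3)=4$. In these two cases
\[
T=\mat{-u\alpha'}{-\alpha'}{1/\alpha'-p'u}{-p'}\qquad\text{and}\qquad T=\mat{-p'}{-\alpha'}{1/\alpha'-p'u}{-u\alpha'} ,
\]
respectively. So \eqref{T} holds if and only if $u=1/(p'\alpha')$, $\kappa=\alpha'$, and $\alpha=p'$ in the first case or $\alpha=1/p'$ in the second. This gives (14) and (15).

Conversely, the same computations show that the words (11)--(15) have $\tr M_0=2$ and $\nu_1\geq e-3$. By \eqref{cost} their blow-ups are in $\cH_t$.\hfill$\Box$

\section{Conclusions}

Theorem~\ref{onepos}, Corollary~\ref{disc} and Theorems~\ref{main0} and~\ref{main1} together determine $\cH_t'$ for every positive integer $t$. Each of the fifteen families has members for suitable $t$. This is clear except for (3) and (12). For (3) one can take the pairs $(\frac12,\frac{13}{24})$, $(\frac23,\frac{10}{31})$, $(\frac34,\frac9{34})$, and for (12) one can take $\alpha=m'-2$, $\alpha'=1/(m-2)$.

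The next result covers all other values of $\theta$.

\begin{prp}
Let $\theta$ be a real number that is not a negative integer. A graph without isolated vertices has at most two eigenvalues outside $\{\theta,0\}$ if and only if it is complete bipartite, or complete tripartite with $\theta\neq0$ as an eigenvalue, or $K_{a,b}+K_{c,d}$ with $ab=cd=\theta^2$.
\end{prp}
\begin{proof}
These graphs clearly have the property. For the converse, note that a graph with only one negative eigenvalue has only one positive eigenvalue, because the trace is $0$ and the largest eigenvalue is the spectral radius. If $\theta=0$, or $\theta$ has multiplicity at most $1$, then the rank is at most $3$. So there is one positive eigenvalue, and Smith's theorem gives the first two cases.

Let $\theta\neq0$ have multiplicity at least $2$. If $\theta$ is irrational, then it has a conjugate $\theta'$ of the same multiplicity, and the nonzero eigenvalues are $\theta,\theta,\theta',\theta'$. If $\theta>0$, then by the remark above the two other eigenvalues are negative. In both cases the largest eigenvalue is not simple and there are at most two negative eigenvalues. So there are two components, both of rank $2$ and with the same spectral radius.
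\end{proof}

Finally we specialize to $t=2$. Let $G^*$ be obtained from the cocktail party graph $K_{2,2,2,2,2}$ by adding a vertex joined to a clique of size $5$, and attaching a pendant vertex to the new vertex. It has an equitable partition with quotient matrix
\[
\begin{bmatrix}4&4&1&0\\4&4&0&0\\5&0&0&1\\0&0&1&0\end{bmatrix},
\]
whose characteristic polynomial is $\lambda(\lambda+2)(\lambda^2-10\lambda+14)$. The spectrum of $G^*$ is $\{-2^5,\ 0^5,\ 5\pm\sqrt{11}\}$.

\begin{cor}
The class $\cH_2'$ consists of the graphs $G_0,\ldots,G_{12}$ of~\cite{chv} and the graph $G^*$. The graph $G^*$ is determined by its spectrum.
\end{cor}
\begin{proof}
Theorem~\ref{onepos} and Corollary~\ref{disc} give $G_0,\ldots,G_5$. For the rest, all weights are multiples of $1/2$, so $a=b=a'=b'=1/2$. Families (1), (2), (8) and (10) give $G_8(k,\ell)$, $G_6(m)$, $G_{12}$ and $G_{11}$. In (6) the equation is $c(m+1+4w)=4$. Its solutions
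\[
(m,w,c)=(7,0,\tfrac12),\quad(3,0,1),\quad(3,1,\tfrac12),\quad(5,\tfrac12,\tfrac12)
\]
give $G_7$, $G_9(k-1)$, $G_{10}$ and $G^*$.

The other families are empty. In (3) some $\tau_i$ must be negative, and (7) needs two distinct weights below $1$. In (4), (5) and (11) we get $c=(m+2)/(2m)$, $(m+2)/(m+1)$ and $1/m$, and (9) has a weight $1/m$. Families (12)--(15) have no solution with $\alpha=\alpha'=1$.

No graph in the list other than $G^*$ has five eigenvalues $-2$ together with the eigenvalues $5\pm\sqrt{11}$, so $G^*$ is determined by its spectrum.
\end{proof}

The graph $G^*$ belongs to Case $(iv)$ of~\cite{chv} with $p=q=r=b=1$. In the notation of that paper it corresponds to the solution $a=8$, $x=4$, which is overlooked there. For $t\ge3$ we have not worked out which graphs in $\cH_t$ are determined by their spectrum.

\end{document}
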